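\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\begin{abstract}
A metric space is \emph{weakly indivisible} if, however its points are coloured blue and red, either the whole space has a red isometric copy or each of its finite subspaces has a blue one. Nguyen Van Th\'e and Sauer left open whether the rational Urysohn space has this property. We prove that it does. In fact, if there is no red copy of the space, then every subspace with finitely many distances, finite or infinite, has a blue copy. The same holds for the rational Urysohn sphere, and for arbitrary colourings of the complete Urysohn space and sphere.
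\end{abstract}

\title{Colouring Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Preliminaries}\label{sect:prelim}

We begin with notation and the standard properties of Urysohn spaces, for which see \cite{Katetov} or \cite{Memoir}. The problem, its history and the results are described in Section \ref{sect:intro}.

An \emph{embedding} is a distance preserving map, and the image of an embedding of a space $Y$ is a \emph{copy} of $Y$. A map \emph{fixes} a set if it is the identity on that set. The distance between two sets is the infimum of the distances between their points. A minimum or infimum over the empty set is $\infty$. A space is \emph{homogeneous} if every isometry between two of its finite subsets extends to a surjective isometry.

A real function $t$ on a metric space is a \emph{Kat\v{e}tov function} if
\[
|t(a)-t(a')|\le d(a,a')\le t(a)+t(a')
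\]
for all $a,a'$. We call these the \emph{difference inequality} and the \emph{sum inequality}. Given metric spaces $W$ and $E$, the rule $d(w,e)=\phi(w,e)$ extends their metrics to a pseudometric on their disjoint union if and only if $\phi$ is a Kat\v{e}tov function in each variable.

Let $\Gamma$ be either $\R$ or a nonzero countable subgroup of $\R$. Let $M$ be a positive element of $\Gamma$ or $\infty$, and put $D=\Gamma\cap[0,M]$. A \emph{$D$-space} is a separable metric space with distances in $D$, which is required to be countable if $\Gamma$ is countable. Up to isometry there is exactly one nonempty $D$-space $U$, complete if $\Gamma=\R$, with the following property: for every finite $F\subseteq U$ and every Kat\v{e}tov function $t:F\to D$, some $z\in U$ \emph{realizes} $t$, that is, $d(z,a)=t(a)$ for all $a\in F$. This is the \emph{Urysohn space} with distance set $D$.

For $M=\infty$ and $\Gamma=\Z,\Q,\R$ we obtain the integer, the rational and the complete Urysohn space. For $M=1$ and $\Gamma=\Q,\R$ we obtain the rational and the complete Urysohn sphere. The letters $\Gamma$, $M$, $D$ and $U$ keep their meaning throughout.

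\begin{fact}\label{fact:ext}
Let $V$ be a copy of $U$ and let $W$ be a $D$-space. Every embedding of a finite subset of $W$ into $V$ extends to an embedding of $W$ into $V$.
\end{fact}

\begin{fact}\label{fact:finite}
Let $S$ be a finite set of nonnegative reals which contains $0$, has maximum $\Delta>0$, and is closed under $(s,s')\mapsto\min\{s+s',\Delta\}$. There is a countably infinite homogeneous metric space with distances in $S$ into which every countable metric space with distances in $S$ embeds.
\end{fact}

We use the vocabulary of \cite{Sauer}. A positive Kat\v{e}tov function $t:F\to D$ on a finite nonempty set $F\subseteq U$ is a \emph{type}. The set $F$ is its \emph{sockel}, and the set of its realizations is its \emph{typeset}. A \emph{bundle} is a set of types with a common sockel. The finite subspaces of the typeset of $t$ are, up to isometry, the finite $D$-spaces of diameter at most $2\min t$. We therefore use the number $\min t$ as the \emph{rank} of $t$.

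\subsection{Boxes}
Our bundles will be specified by intervals of distances. It is convenient to work with the union of their typesets.

\begin{defin}\label{defin:box}
Let $E\subseteq U$ be finite. A \emph{box over $E$} is a set
\[
C=\{z\in U\mid \ell(a)\le d(z,a)\le h(a)\text{ for all }a\in E\},
\]
where $\ell,h:E\to D$. In particular $U$ is the box over $\emptyset$.

The box $C$ has \emph{width at most $\varepsilon$} if $|d(z,a)-d(z',a)|\le\varepsilon$ for all $z,z'\in C$ and $a\in E$. It has \emph{rank} $r>0$ if it is nonempty, $d(C,E)\ge r$, and some point of $E$ is at distance exactly $r$ from every point of $C$.
\end{defin}

A box of rank $r$ has diameter at most $2r$. If $C$ is a box over $E$ and an embedding $\eta:U\to U$ fixes $E$, then $z\in C$ if and only if $\eta(z)\in C$.

The next lemma ensures that the distances defined later belong to $D$.

\begin{lem}\label{lem:attained}
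Let $C$ be a nonempty box over a nonempty finite set $E$.
\begin{enumerate}
\item Some point of $C$ maximizes all the functions $d(\cdot,a)$, $a\in E$, on $C$ simultaneously.
\item Every $w\in U$ has a nearest point in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in U$ put $t(v)=\min_{a\in E}(h(a)+d(a,v))$. This function is $1$-Lipschitz, and $t\ge d(z,\cdot)$ for each $z\in C$. Hence $t$ is a Kat\v{e}tov function, and $\ell\le t\le h$ on $E$. A realization of its restriction to $E$ proves (1).

For (2), let $\varepsilon\in D$ be the largest of the numbers $0$, $\ell(a)-d(w,a)$ and $d(w,a)-h(a)$, for $a\in E$. Then $d(w,C)\ge\varepsilon$ and $t\ge d(w,\cdot)-\varepsilon$. The last inequality gives
$t(v)+d(w,v')+\varepsilon\ge d(v,v')$ for all $v,v'$. It follows that
\[
t'(v)=\min\{M,\ t(v),\ d(w,v)+\varepsilon\}
\]
is a Kat\v{e}tov function with values in $D$. We have $\ell\le t'\le h$ on $E$ and $t'(w)\le\varepsilon$. So a realization of the restriction of $t'$ to $E\cup\{w\}$ is a point of $C$ nearest to $w$.
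\end{proof}

\section{Introduction}\label{sect:intro}

A metric space $X$ is \emph{indivisible} if for every partition $X=B\cup R$ one of the parts contains a copy of $X$. It is \emph{weakly indivisible} if for every such partition either $R$ contains a copy of $X$ or $B$ contains a copy of every finite subspace of $X$. The points of $B$ are called blue and those of $R$ red.

Ne\v{s}et\v{r}il's Ramsey theorem for metric spaces \cite{Nesetril} implies that one part of any partition of the rational Urysohn space into two parts contains all finite rational metric spaces. The space is not indivisible, as Hjorth observed \cite{Hjorth}. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} showed that the rational Urysohn sphere is not indivisible either. On the other hand, Nguyen Van Th\'e and Sauer \cite{NS1} proved the indivisibility of the Urysohn spaces with distances $\{0,1,\dots,p\}$. By a reduction of Lopez-Abad and Nguyen Van Th\'e \cite{LN}, this gave the oscillation stability of the Urysohn sphere. Sauer \cite{SauerFinite} later extended indivisibility to all Urysohn spaces with finitely many distances.

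Weak indivisibility lies between the finite and the infinite statements. Nguyen Van Th\'e and Sauer \cite{NS2} established it for the integer Urysohn space. For the rational Urysohn space they obtained an approximate version: if $B$ omits a finite subspace, then for every $\varepsilon>0$ the $\varepsilon$-neighbourhood of $R$ contains a copy of the space. They left open whether the neighbourhood can be dispensed with; see also \cite{Memoir}. The approximate version gives no information when $R$ is dense.

Our main result answers this question.

\begin{thm}\label{thm:main}
Let $U=B\cup R$ be a partition. Either $R$ contains a copy of $U$, or $B$ contains a copy of every subspace of $U$ in which only finitely many distances occur.
\end{thm}

\begin{cor}\label{cor:weak}
The rational Urysohn space, the rational Urysohn sphere, the complete Urysohn space and the complete Urysohn sphere are weakly indivisible.
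\end{cor}

Both copies in Theorem \ref{thm:main} are exact, the blue one may be infinite, and no regularity of the partition is assumed. For $\Gamma=\Z$ and $M<\infty$ the theorem is the indivisibility theorem of \cite{NS1}, which we do not use. For the integer Urysohn space it strengthens the theorem of \cite{NS2} from finite to bounded subspaces. This is best possible, by Example \ref{ex:unbounded}.

The complete Urysohn space and $C[0,1]$ both contain all separable metric spaces, so each embeds into the other. Hence:

\begin{cor}
Colour the points of $C[0,1]$ blue and red. Either every separable metric space has a red copy, or every countable metric space with finitely many distances has a blue copy.
\end{cor}

The plan of the proof comes from Sauer's theorem \cite{Sauer} that an oligomorphic homogeneous structure with free amalgamation is indivisible if the ranks of its types are linearly ordered. In that proof a copy is built one point at a time, while a suitable typeset is held in reserve for every type to be realized later. A reserved type can be \emph{restricted} to any smaller rank. It can also be \emph{refined} to a larger sockel without loss of rank. The two operations are then melded across a whole bundle. Related arguments by descent of rank occur in \cite{EZS} and, for metric spaces, in \cite{NS1} and \cite{NS2}.

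The rational Urysohn space has neither free amalgamation nor finitely many types over a finite set. We reserve boxes in place of single typesets. The step which makes this possible is Lemma \ref{lem:flatten}, which recovers exact distances from intervals of distances.

Subsection \ref{subsect:other} contains a short separate argument for distance sets which need not come from a group.

\begin{thm}\label{thm:other}
Let $X$ be a bounded, uncountable, complete, separable and homogeneous metric space which embeds every finite metric space whose distances occur in $X$. Then $X$ is weakly indivisible.
\end{thm}

\section{An outline of the proof of Theorem \ref{thm:main}}\label{sect:guide}

Suppose that the rational Urysohn space has no red copy. An attempt to build one point by point must stop, and it stops at a typeset which is entirely blue. If the type has rank $r$, we obtain blue copies of all subspaces of diameter at most $2r$. But we have no control over $r$. A blue copy of a given space may have to be assembled from many small blue regions, and these must be at exactly the right distances from each other.

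We call a box large if its blue points cannot be avoided by passing to a copy of $U$ which contains the sockel. A more careful attempt to build a red copy shows that a large box contains large boxes of all smaller ranks. A pigeonhole argument makes them as narrow as we wish. It does not reduce them to single typesets.

Exact distances come from the following observation. For $q\in U$ and $r\in D$, the function
\[
z\longmapsto\max\{r,d(z,q)\}
\]
is a Kat\v{e}tov function on $U$. Hence some embedding of $U$ into itself maps the whole ball of radius $r$ about $q$ into a sphere of radius $r$. If the sphere can be made red by an embedding, then so can the ball. Thus largeness passes from the ball to the sphere. Section \ref{sect:large} proves a version of this over a finite sockel.

Section \ref{sect:restrict} provides the restrictions to smaller rank. Section \ref{sect:meld} shows that when one reserved box is restricted, the others can be refined so that all of them remain compatible. The blue copy is constructed in Section \ref{sect:constr}.

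\section{Large boxes and their refinements}\label{sect:large}

Fix a partition $U=B\cup R$. A copy of $U$ will now always mean a copy inside $U$.

\begin{defin}\label{defin:large}
Let $V$ be a copy of $U$ and let $E\subseteq V$ be finite. A set $C\subseteq U$ is \emph{large over $E$ in $V$} if $\eta[C]\cap B\ne\emptyset$ for every embedding $\eta:U\to V$ which fixes $E$.
\end{defin}

Such embeddings exist by Fact \ref{fact:ext}, so a large set is nonempty. It stays large when $V$ is replaced by a smaller copy containing $E$. A box $C$ over $E$ is large over $E$ in $V$ if and only if every copy $V'$ of $U$ with $E\subseteq V'\subseteq V$ meets $B\cap C$. In this case we simply say that the box is \emph{large in $V$}.

\begin{lem}\label{lem:narrow}
Let $C$ be a box over $E$ which is large in $V$, and let $\varepsilon>0$. There are a copy $V'$ with $E\subseteq V'\subseteq V$ and a box $C'\subseteq C$ over $E$, of width at most $\varepsilon$, which is large in $V'$.
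\end{lem}

\begin{proof}
Write $C$ as a finite union of boxes $C_1,\dots,C_n$ over $E$ of width at most $\varepsilon$. If $\Gamma$ is dense, subdivide the defining intervals. If $\Gamma$ is cyclic, use intervals of length zero.

If $C_1$ is not large in $V$, pass to a smaller copy which contains $E$ and misses $B\cap C_1$. Continue in that copy with $C_2$, and so on. If none of the boxes is large at its turn, the last copy misses $B\cap C$, a contradiction.
\end{proof}

For a finite set $E\subseteq U$ and $z,e\in U$ put
\[
\lambda_E(z,e)=\min_{a\in E}\big(d(z,a)+d(a,e)\big).
\]

\begin{lem}\label{lem:flatten}
Let $E\subseteq E'$ be finite subsets of a copy $V$, with $E'\ne\emptyset$, and let $0<r\in D$. Let $C$ be a box over some nonempty finite set containing $E$. Suppose that $C$ is large over $E$ in $V$, that $\diam C\le 2r$, and that $d(C,E)\ge r$. Let $P$ be a nonempty box over $E'$, and let $m\in D$ satisfy:
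\begin{enumerate}
\item[(a)] $P$ has width at most $m$;
\item[(b)] $|d(u,a)-d(p,a)|\le m$ for all $u\in C$, $p\in P$ and $a\in E$;
\item[(c)] $m+d(P,E')\ge r$.
\end{enumerate}
For $u\in C$ and $e\in E'$ put
\begin{equation}\label{eq:phi}
\phi(u,e)=\min\{M,\ \lambda_E(u,e),\ m+d(P,e)\}.
\end{equation}
Then $\phi\ge r$, and $\phi(u,a)=d(u,a)$ for $a\in E$. Moreover,
\[
C'=\Big\{z\in U\ \Big|\ \min_{u\in C}\phi(u,e)\le d(z,e)\le\max_{u\in C}\phi(u,e)\text{ for all }e\in E'\Big\}
\]
is a box over $E'$ which is large in $V$.
\end{lem}

\begin{proof}
The inequality $\phi\ge r$ follows from $d(C,E)\ge r$ and (c). The minima and maxima are attained by Lemma \ref{lem:attained}, so they belong to $D$ and $C'$ is a box.

Write $\lambda=\lambda_E$. Extend $\phi$ to $U\times E'$ by
\[
\phi=\min\{M,\lambda,\mu\},\qquad \mu(z,e)=d(z,C)+m+d(P,e).
\]
Its values are in $D$, again by Lemma \ref{lem:attained}. We claim that $\phi$ is a Kat\v{e}tov function in each variable. It is $1$-Lipschitz in each variable, since it is a minimum of such functions. A sum inequality is immediate if one of its two terms equals $M$. It follows from the triangle inequality in $U$ if both terms are given by $\lambda$. We check the other cases.

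Let $z,z'\in U$ and $e\in E'$. By (c),
\[
d(z,z')\le d(z,C)+2r+d(z',C)\le\mu(z,e)+\mu(z',e).
\]
Choose $u\in C$ nearest to $z'$ and $p\in P$ nearest to $e$. For every $a\in E$, condition (b) gives
\begin{align*}
d(z,z')&\le d(z,a)+d(a,u)+d(u,z')\\
&\le d(z,a)+d(a,e)+d(e,p)+m+d(u,z').
\end{align*}
Hence $d(z,z')\le\lambda(z,e)+\mu(z',e)$.

Now let $z\in U$ and $e,e'\in E'$. Choose $u\in C$ nearest to $z$ and $p\in P$ nearest to $e'$. By (a),
\[
d(e,e')\le d(e,p)+d(p,e')\le d(P,e)+m+d(P,e')\le\mu(z,e)+\mu(z,e').
\]
For every $a\in E$, condition (b) gives
\begin{align*}
d(e,e')&\le d(e,a)+d(a,p)+d(p,e')\\
&\le d(e,a)+d(a,z)+d(z,u)+m+d(p,e').
\end{align*}
Hence $d(e,e')\le\lambda(z,e)+\mu(z,e')$. This proves the claim.

Thus $\phi$ defines a pseudometric on the disjoint union of $U$ and $E'$. For $a\in E$ we have $\phi(a,a)=0$, so the two occurrences of $a$ are identified in the associated metric space. This space is a $D$-space. By Fact \ref{fact:ext} it has an embedding into $U$ which fixes $E'$. We obtain an embedding $\psi:U\to U$ which fixes $E$ and satisfies
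\[
d(\psi(z),e)=\phi(z,e)\qquad(z\in U,\ e\in E').
\]
In particular $\phi(u,a)=d(u,a)$ for $a\in E$, and $\psi[C]\subseteq C'$.

Finally, let $\eta:U\to V$ be an embedding which fixes $E'$. Then $\eta\circ\psi$ fixes $E$, so $\eta[\psi[C]]$ contains a blue point. This point lies in $\eta[C']$.
\end{proof}

If $C$ is a box over $E$ itself and has rank $r$, then $C'\subseteq C$ and $C'$ again has rank $r$. In this sense $C'$ is a refinement of $C$.

\section{Restricting the rank}\label{sect:restrict}

\begin{thm}\label{thm:restrict}
Let $C$ be a box over $E$ which is large in $V$; the set $E$ may be empty. Let $r\in D$ with $0<r\le d(C,E)$, and let $\varepsilon>0$. There are a finite set $E'$ and a copy $V'$ with $E\subseteq E'\subseteq V'\subseteq V$, and a box $P\subseteq C$ over $E'$, such that $P$ has rank $r$, has width at most $\varepsilon$, and is large in $V'$.
\end{thm}

\begin{proof}
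If $U$ is countable, let $q_0,q_1,\dots$ enumerate $U\setminus E$ without repetition. Otherwise let this sequence enumerate a countable dense subset of $U\setminus E$.

We try to construct copies $V=V_0\supseteq V_1\supseteq\cdots$ and an embedding $g$ of $E\cup\{q_0,q_1,\dots\}$ which fixes $E$. At the beginning of step $j$ the set
\[
F_j=E\cup\{g(q_i)\mid i<j\}
\]
has been defined and is contained in $V_j$. Choose $q\in V_j$ such that sending $q_j$ to $q$ would extend $g$ isometrically, and put
\[
C_j=\{z\in C\mid d(z,F_j)\ge r\text{ and }d(z,q)\le r\}.
\]
If $C_j$ is large over $F_j$ in $V_j$, stop. Otherwise there is an embedding $\eta:U\to V_j$ which fixes $F_j$ and maps $C_j$ into $R$. Put $V_{j+1}=\eta[U]$ and $g(q_j)=\eta(q)$. Since $\eta$ fixes $F_j\supseteq E$, we have
\begin{equation}\label{eq:red}
\{z\in C\cap V_{j+1}\mid d(z,F_j)\ge r,\ d(z,g(q_j))\le r\}=\eta[C_j]\subseteq R.
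\end{equation}

Suppose that the construction never stops. The range of $g$ lies in every $V_j$. If $U$ is countable, $g$ is defined on all of $U$. Otherwise the sets $V_j$ are complete, and $g$ extends by continuity to an embedding of $U$ into $\bigcap_jV_j$. Given $z\in C\cap g[U]$, let $j$ be least with $d(z,g(q_j))\le r$. Then $d(z,F_j)\ge r$, by the choice of $j$ and because $d(C,E)\ge r$. By \eqref{eq:red} the point $z$ is red. So the copy $g[U]$ contains $E$ and misses $B\cap C$, contrary to the largeness of $C$.

Hence the construction stops at some step $j$. Put $E'=F_j\cup\{q\}$. The set $C_j$ is a box over $E'$ of diameter at most $2r$. Apply Lemma \ref{lem:flatten} to $C_j$ and $F_j\subseteq E'\subseteq V_j$, with the one-point box $\{q\}$ and with $m=r$. Conditions (a) and (c) are clear, and (b) holds because $d(u,q)\le r$ for $u\in C_j$. Since $\phi\ge r$, formula \eqref{eq:phi} gives $\phi(u,q)=r$ for every $u\in C_j$. Distances to $F_j$ are unchanged. The resulting box over $E'$ is therefore contained in $C$, has rank $r$, and is large in $V_j$. Lemma \ref{lem:narrow} now gives $P$ and $V'$.
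\end{proof}

\section{Compatible families of boxes}\label{sect:meld}

Let $Z$ be a countably infinite homogeneous metric space whose distances form a finite subset of $D$. Let $\delta$ be its least positive distance and $\Delta$ its diameter.

\begin{defin}\label{defin:compatible}
Let $I\subseteq Z$. A family $(C_y)_{y\in I}$ of nonempty boxes over $E$ is \emph{compatible} if
\begin{equation}\label{eq:compat}
|d(u,a)-d(u',a)|\le d(y,y')\le d(u,a)+d(u',a)
\end{equation}
whenever $y,y'\in I$ are distinct, $u\in C_y$, $u'\in C_{y'}$ and $a\in E$.
\end{defin}

The following lemma plays the part of the melding of bundles in \cite{Sauer}.

\begin{lem}\label{lem:meld}
Let $\emptyset\ne E\subseteq E'$ be finite subsets of a copy $V$. Let $(C_y)_{y\in I}$ be a compatible family of boxes over $E$, where $C_y$ has rank $\rho(y)$ and is large in $V$. Let $\emptyset\ne K\subseteq I$. Let $P$ be a nonempty box over $E'$ of width at most $\delta$ such that $P\subseteq C_y$ for all $y\in K$. Put $r=d(P,E')$, and assume that
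\begin{equation}\label{eq:room}
\diam K\le2r\quad\text{and}\quad\rho(y)\le d(y,K)+r\ \text{ for all }y\in I\setminus K.
\end{equation}
Then there is a compatible family $(C'_y)_{y\in I}$ of boxes over $E'$ such that:
\begin{enumerate}
\item $C'_y=P$ for $y\in K$.
\item For $y\notin K$, the box $C'_y$ is contained in $C_y$, has rank $\rho(y)$, and is large in $V$. It depends on $y$ only through $C_y$ and $d(y,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m_y=d(y,K)$. This distance is attained, since $Z$ has finitely many distances. For $y\notin K$ apply Lemma \ref{lem:flatten} to $C_y$ and $P$, with $m=m_y$ and with $\rho(y)$ in place of $r$. Condition (a) holds because $m_y\ge\delta$. Condition (b) is the difference inequality of \eqref{eq:compat} for $y$ and a nearest point of $K$. Condition (c) is part of \eqref{eq:room}. The resulting box $C'_y$ satisfies (2). For $y\in K$ put $C'_y=P$.

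To prove compatibility, fix $e\in E'$ and write
\[
\lambda(u)=\lambda_E(u,e),\qquad c=d(P,e)\ge r,\qquad
\phi_y(u)=\min\{M,\lambda(u),m_y+c\}.
\]
For $y\notin K$, the distances from $e$ to the points of $C'_y$ lie in an interval whose endpoints have the form $\phi_y(u)$ with $u\in C_y$. The inequalities \eqref{eq:compat} define a convex set of pairs of numbers. So it suffices to verify them for the numbers $\phi_y(u)$ when $y\notin K$, and for the numbers $d(p,e)$, $p\in P$, when $y\in K$.

We first note that
\begin{equation}\label{eq:mixed}
\lambda(u)+c\ge d(y,k)\qquad(y\in I\setminus K,\ u\in C_y,\ k\in K).
\end{equation}
Indeed, if $p\in P$ is nearest to $e$, then for every $a\in E$
\[
d(u,a)+d(a,e)+d(e,p)\ge d(u,a)+d(p,a)\ge d(y,k),
\]
by \eqref{eq:compat} and $P\subseteq C_k$. Now let $y\ne y'$ and put $s=d(y,y')\le M$.

\smallskip
\noindent\emph{Case 1: $y,y'\notin K$.} Let $u\in C_y$ and $u'\in C_{y'}$. By \eqref{eq:compat},
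\[
|\lambda(u)-\lambda(u')|\le s\le\lambda(u)+\lambda(u').
\]
For the second inequality, use $d(a,e)+\lambda(u')\ge d(a,u')$. Also $|m_y-m_{y'}|\le s$, so $|\phi_y(u)-\phi_{y'}(u')|\le s$. Since $\diam K\le2c$, we have $s\le(m_y+c)+(m_{y'}+c)$. Taking $k$ nearest to $y'$ in \eqref{eq:mixed} gives $s\le\lambda(u)+(m_{y'}+c)$, and the same holds with $y$ and $y'$ exchanged. Hence $s\le\phi_y(u)+\phi_{y'}(u')$.

\smallskip
\noindent\emph{Case 2: $y\notin K$ and $y'\in K$.} Let $u\in C_y$ and $p\in P$. We have
\[
\phi_y(u)\le m_y+c\le s+d(p,e).
\]
In the other direction, $d(p,e)\le c+\delta\le c+s$, while \eqref{eq:compat} gives $d(p,e)\le\lambda(p)\le\lambda(u)+s$. Hence $d(p,e)\le\phi_y(u)+s$. Finally, \eqref{eq:mixed} and $s\le m_y+2c$ give $s\le\phi_y(u)+c\le\phi_y(u)+d(p,e)$.

\smallskip
\noindent\emph{Case 3: $y,y'\in K$.} Here $\delta\le s\le2r$. The box $P$ has width at most $\delta$, and its points are at distance at least $r$ from $e$. Both inequalities follow.
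\end{proof}

\section{Constructing a blue copy}\label{sect:constr}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $R$ contains no copy of $U$. This says that the box $U$ over $\emptyset$ is large in $U$.

Let $Y\subseteq U$ have finitely many distances. It is separable and discrete, hence countable. We may assume that it has at least two points. Close its set of distances under addition truncated at $\diam Y$. The result is a finite subset of $D$. By Fact \ref{fact:finite}, the space $Y$ embeds into a space $Z$ as in Section \ref{sect:meld}. It suffices to embed $Z$ into $B$.

For finite $A\subseteq Z$, two points of $Z$ are in the same \emph{$A$-class} if they have the same distance to each point of $A$. There are finitely many $A$-classes. By homogeneity, the distance to a given $A$-class is constant on each $A$-class.

Fix an enumeration of $Z$. For each of its finite initial segments $A$ we construct a copy $V$ of $U$, a finite nonempty set $E\subseteq V$, an embedding $f:A\to B\cap E$, and a compatible family $(C_y)_{y\in Z\setminus A}$ of boxes over $E$, such that:
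\begin{enumerate}
\item[(i)] every $C_y$ is large in $V$;
\item[(ii)] $d(u,f(a))=d(y,a)$ for all $u\in C_y$ and $a\in A$;
\item[(iii)] $C_y$ depends only on the $A$-class of $y$;
\item[(iv)] $C_y$ has rank $\min\{\Delta,d(y,A)\}$.
\end{enumerate}
Each embedding will extend the preceding one.

For $A=\emptyset$, Theorem \ref{thm:restrict} gives a box of rank $\Delta$ and width at most $\delta$ which is large in some copy. Let every $C_y$ be this box. The family is compatible, since $\delta\le d(y,y')\le\Delta$ for $y\ne y'$.

Suppose that the data have been constructed for $A$. Let $x$ be the next point, and put $A'=A\cup\{x\}$ and $I=Z\setminus A$. Before choosing $f(x)$, we lower the ranks to the values
\[
\tau(y)=\max\{\delta,d(y,A')\}\qquad(y\in I).
\]
The function $\tau$ is $1$-Lipschitz and is constant on $A'$-classes. During this process $V$ shrinks and $E$ grows. We preserve compatibility, (i) and (ii). We also ensure that $C_y$ depends only on the $A'$-class of $y$ and has a rank $\rho(y)\ge\tau(y)$. All of this holds at the start.

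If $\rho\ne\tau$, consider the $A'$-classes in $I$ on which $\rho>\tau$. Among them choose a class $K$ on which $\rho$ is largest, and put
\[
r=\max\{\tau(K),\ \rho(K)-\delta\}\in D.
\]
Apply Theorem \ref{thm:restrict} to the common box of the points of $K$. We obtain $E\subseteq E'\subseteq V'\subseteq V$ and a smaller box $P$ over $E'$, of rank $r$ and width at most $\delta$, which is large in $V'$. The old boxes are still large in $V'$.

We check \eqref{eq:room}. All points of $K$ are at distance $d(K,A')\le r$ from one point of $A'$, so $\diam K\le2r$. Let $y\in I\setminus K$. If $\rho(y)=\tau(y)$, then
\[
\rho(y)\le\tau(K)+d(y,K)\le r+d(y,K).
\]
If $\rho(y)>\tau(y)$, then by the choice of $K$,
\[
\rho(y)\le\rho(K)\le r+\delta\le r+d(y,K).
\]
So Lemma \ref{lem:meld} applies in $V'$. Replace $V$, $E$ and the family by $V'$, $E'$ and the new family. The new boxes are large and are contained in the old ones, so (i) and (ii) persist. They depend only on $A'$-classes, because $d(y,K)$ does. The rank on $K$ has become $r$, and the other ranks are unchanged.

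Each such step either lowers the rank on one class by $\delta$ or makes it equal to $\tau$. After finitely many steps we therefore have $\rho=\tau$.

Now choose $b\in B\cap C_x\cap V$, using (i), and put $f(x)=b$. By (ii), $f$ is an embedding of $A'$. Apply Lemma \ref{lem:meld} once more, with
\[
K=\{x\},\qquad E'=E\cup\{b\},\qquad P=\{b\},\qquad r=0.
\]
Condition \eqref{eq:room} holds because $\rho(y)=d(y,A')\le d(y,x)$ for $y\in Z\setminus A'$. For such $y$ and $u\in C'_y$, the inequalities \eqref{eq:compat} for the pair $y,x$ at the point $b\in E'$ read
\[
d(u,b)\le d(y,x)\le d(u,b).
\]
Thus the compatible family $(C'_y)_{y\in Z\setminus A'}$ satisfies (ii) for $A'$. It satisfies (i), (iii) and (iv) by part (2) of Lemma \ref{lem:meld}. This completes the recursion.

The union of the maps $f$ is an embedding of $Z$ into $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:other}}\label{subsect:other}
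We use the following theorem of Sauer \cite{SauerOsc}. If $X$ is as in Theorem \ref{thm:other}, then for every bounded uniformly continuous function $g:X\to\R$ and every $\varepsilon>0$ there is a copy of $X$ in $X$ on which the oscillation of $g$ is less than $\varepsilon$.

\begin{proof}
Let $X=B\cup R$, and suppose that a finite subspace $Y$ has no blue copy. We may assume that $|Y|\ge2$. Let $\delta$ be the least positive distance in $Y$. Give $X\times Y$ the maximum metric. This space is separable and its distances occur in $X$. A countable dense subset of it can be embedded into $X$ point by point, and the embedding extends by completeness. So we may regard $X\times Y$ as a subspace of $X$.

For $u\in X$, let $N_u$ be the closed ball of radius $\delta/2$ about $u$. There is $y\in Y$ for which $N_u\times\{y\}$ is red. Otherwise choose a blue point $(u_y,y)$ with $u_y\in N_u$ for each $y$. Since $d(u_y,u_{y'})\le\delta$, these points form a copy of $Y$.

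Thus the sets $P_y=\{u\mid N_u\times\{y\}\subseteq R\}$ cover $X$. Apply Sauer's theorem successively to the functions $d(\cdot,P_y)$ with $P_y\ne\emptyset$. We obtain a copy $X'$ of $X$ on which each of them has oscillation less than $\delta/2$. Choose $y$ such that $P_y$ meets $X'$. Every point of $X'$ lies in $N_u$ for some $u\in P_y$. Hence $X'\times\{y\}$ is a red copy of $X$.
\end{proof}

\section{Examples}\label{sect:examples}

The following known colourings limit the spaces which can be required in the blue part.

\begin{example}\label{ex:unbounded}
No unbounded space can be required; compare \cite{DLPS}. Let $Y\subseteq U$ be unbounded, and fix $y\in Y$ and $a\in U$. Starting with $r_0=0$, choose points $y_n\in Y$ and numbers $r_{n+1}$ such that
\[
d(y,y_n)>2r_n\qquad\text{and}\qquad r_{n+1}>d(y,y_n)+r_n.
\]
Colour $z\in U$ by the parity of the $n$ for which $r_n\le d(a,z)<r_{n+1}$. If $\eta:Y\to U$ is an embedding and $r_n\ge d(a,\eta(y))$, then $r_n<d(a,\eta(y_n))<r_{n+1}$. Hence every copy of $Y$, and so every copy of $U$, meets both colours.

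For the integer Urysohn space, this example and Theorem \ref{thm:main} give a complete answer. A subspace has a blue copy in every colouring without a red copy of $U$ if and only if it is bounded.
\end{example}

\begin{example}
For dense distance sets boundedness is not enough. The rational Urysohn sphere is not indivisible \cite{DLPS}, so in that space the blue alternative cannot be extended to all subspaces.

In the complete spaces even compactness is not enough. Let $B$ be a Bernstein set, so that $B$ and its complement both meet every uncountable closed set. Then neither colour contains a copy of $U$, or of any uncountable compact space.
\end{example}

We do not know whether, for the rational Urysohn space, the blue alternative of Theorem \ref{thm:main} extends to all bounded subspaces whose positive distances are bounded away from zero.

\end{document}
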